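\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\A{\mathcal A}
\def\fg{\mathfrak g}
\def\fsl{\mathfrak{sl}_2}
\def\cZ{\check Z}
\newcommand{\Grad}{\operatorname{Grad}}
\newcommand{\legs}{\operatorname{legs}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\des}{\operatorname{des}}

\begin{document}

\title{Gevrey series from closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Le proved that the Gromov norm of the LMO invariant of an
integral homology sphere and the Kashaev series of a knot are Gevrey. We give a
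short proof of both results. They follow from one estimate for the Kontsevich
integral, in which diagrams are weighted by their number of legs, and this
estimate can be read off from a presentation of the link as a closed braid. The
argument applies without change to every closed oriented 3-manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Gevrey series}

A series $\sum_{n\ge 0} a_n x^{-n}$ is \emph{Gevrey-$s$} when
$|a_n|\le C^n n!^s$ for some $C$ and all $n\ge 1$. The word \emph{Gevrey} alone
refers to $s=1$. This is the condition for the Borel transform to converge near
the origin, so it has to be checked before Borel resummation can begin. Since
\begin{equation}\label{eq.stirling}
n!\le n^n\le e^n n!,
\end{equation}
we may use $n^n$ in place of $n!$.

Garoufalidis and Le \cite{GL} established the Gevrey property for two series of
quantum topology, by two unrelated arguments. Our purpose is to derive both
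results from a single elementary estimate.

\subsection{The Gromov norm of the LMO invariant}

The LMO invariant $Z_M$ of a closed, connected, oriented 3-manifold $M$ lies in
the completed algebra $\A(\emptyset)$ of vertex-oriented trivalent graphs modulo
the AS and IHX relations \cite{LMO}. A graph with $2n$ vertices has degree $n$,
and $\Grad_n$ is the projection to degree $n$. For a homogeneous element $v$, let
$|v|$ be the infimum of $\sum|c_\Gamma|$ over all expressions
$v=\sum c_\Gamma\Gamma$ as a combination of graphs. Following \cite{GL}, the
\emph{Gromov norm} of $Z_M$ is the series
\[
|Z_M|=\sum_{n=0}^\infty |\Grad_n Z_M|\,\frac1{x^n}.
\]

\begin{theorem}\label{thm.lmo}
The series $|Z_M|$ is Gevrey for every closed, connected, oriented 3-manifold
$M$. It equals $1$ exactly when $Z_M=1$.
\end{theorem}

For integral homology spheres this is \cite[Thm.~2]{GL}. The weight system
$W_\fg$ of a simple Lie algebra $\fg$ sends a graph of degree $n$ to a multiple
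of $x^{-n}$. When $M$ is an integral homology sphere, $F_{\fg,M}=W_\fg(Z_M)$ is
its Ohtsuki series \cite{KLO}.

\begin{corollary}\label{cor.ohtsuki}
The series $F_{\fg,M}(x)$ is Gevrey for all $\fg$ and $M$.
\end{corollary}

\subsection{The Kashaev series}

Let $J_{K,N}(q)$ be the Jones polynomial of a $0$-framed knot $K$, colored by the
$N$-dimensional irreducible $\fsl$-module and normalized to be $1$ on the unknot.
Habiro \cite{H} found polynomials $C_{K,k}\in\BZ[q^{\pm1}]$ such that, for all
$N\ge1$,
\begin{equation}\label{eq.habiro}
J_{K,N}(q)=\sum_{k=0}^\infty C_{K,k}(q)\prod_{j=1}^k
\left(q^N+q^{-N}-q^j-q^{-j}\right).
\end{equation}
Huynh and Le \cite{HL} expressed the Kashaev invariant as the element
\begin{equation}\label{eq.kashaev}
\Phi_K(q)=\sum_{k=0}^\infty C_{K,k}(q)\prod_{j=1}^k(1-q^j)(1-q^{-j})
\end{equation}
of the Habiro ring. The \emph{Kashaev series} is
$F_K(x)=\Phi_K(e^{1/x})\in\BQ[[1/x]]$.

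\begin{theorem}\label{thm.kashaev}
The series $F_K(x)$ is Gevrey for every knot $K$.
\end{theorem}

Corollary \ref{cor.ohtsuki} and Theorem \ref{thm.kashaev} together give
\cite[Thms.~3 and 7]{GL}.

\subsection{An estimate for the Kontsevich integral}

Let $Z_L$ be the Kontsevich integral of a framed oriented link $L$, and let
$\cZ_L$ be the normalization used for surgery; both are recalled in Section
\ref{sec.kontsevich}. They are series of Jacobi diagrams on a union of circles.

\begin{definition}
For $t>0$ and a homogeneous combination $v$ of Jacobi diagrams, put
\[
\|v\|_t=\inf\Big\{\sum_D|c_D|\,t^{\legs(D)}\ :\ v=\sum_D c_DD\Big\},
\]
where $\legs(D)$ is the number of legs of $D$.
\end{definition}

\begin{theorem}\label{thm.key}
For every framed oriented link $L$ there is a constant $C\ge1$ such that, for all
$d\ge0$ and $t>0$,
\[
\|\Grad_dZ_L\|_t\le e^t(Ct)^d
\qquad\text{and}\qquad
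\|\Grad_d\cZ_L\|_t\le e^t(Ct)^d .
\]
\end{theorem}

At $t=1$ this says that the Gromov norm of $Z_L$ is Gevrey-$0$, which is
\cite[Thm.~4]{GL}. A diagram of degree $d$ may have $2d$ legs, so the case $t=1$
alone would give a bound with $t^{2d}$. The point of Theorem \ref{thm.key} is
that, at the price of $e^t$, the exponent is $d$.

\subsection{Earlier work}

The proof of Theorem \ref{thm.lmo} in \cite{GL} bounds the KZ associator from its
expansion in multiple zeta values, and passes to symmetrized diagrams through a
bound for the inverse of the symmetrization map. It then chooses surgery on a
boundary link, so that trees disappear by a theorem of Habegger and Masbaum, and
estimates the \AA rhus integral. Garoufalidis, Le and Mari\~no \cite{GLM} built on
that proof to obtain an $\ell^\infty$ version for all closed 3-manifolds, using
explicit formulas when the first Betti number is positive. Thus the generality of
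Theorem \ref{thm.lmo} is essentially known, and what is new here is the proof. We
need no estimate for an associator or for the inverse symmetrization map, and no
special choice of surgery link.

The proof of Theorem \ref{thm.kashaev} in \cite{GL} uses bounds on the degrees
and coefficients of the polynomials $C_{K,k}$, taken from a separate paper. We
use \eqref{eq.habiro} only to identify the series. We do not reprove the
statements about subrings of the Habiro ring \cite[Thms.~5 and 6]{GL}, through
which that proof passes. Earlier still, Faria Martins \cite{FM} continued the
colored Jones series to complex $N$ and obtained Gevrey bounds from estimates for
the Kontsevich integral. Up to a convergent factor, $F_K$ is the value of his
series at $N=0$. The polynomial dependence on $N$ behind this point of view is
due to Melvin and Morton \cite{MM}.

Our inputs are definitions and exact identities, each stated where it is used.
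The two principal ones are the formula of Le and Murakami for a closed braid
\cite{LM} and the wheels formula for the unknot \cite{BLT}. Both are also used in
\cite{GL}, the first in its version for string links.

\subsection{Plan of the proof}

The Kontsevich integral of a closed braid consists of chords and wheels. Chords
have two legs per unit of degree, but $a$ of them come with a factor $1/a!$.
Wheels have only one leg per unit of degree. This proves Theorem \ref{thm.key} in
Section \ref{sec.kontsevich}. In computing the $n$-th coefficient of either of
our series, each leg costs a factor of order $n$. We therefore apply Theorem
\ref{thm.key} with $t$ of order $n$, to the LMO invariant in Section
\ref{sec.lmo} and to the Kashaev series in Section \ref{sec.kashaev}.

\section{The Kontsevich integral of a closed braid}\label{sec.kontsevich}

\subsection{Jacobi diagrams}

A Jacobi diagram on an oriented 1-manifold $X$ is a vertex-oriented uni-trivalent
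graph whose univalent vertices, the \emph{legs}, lie on $X$. Its degree is half
its number of vertices. We write $\A(X)$ for the completed span of the diagrams
modulo AS, IHX and STU \cite{BN}, and $\uparrow_m$ for $m$ vertical strands. The
\emph{mass} of an expression $\sum c_DD$ is $\sum|c_D|$.

We work over $\BC$. This does not change the norm of a rational element: taking
real parts does not increase mass, and the rational solutions of a finite
rational linear system are dense among its real solutions.

\subsection{The unknot}

Let $\nu\in\A(\uparrow_1)\cong\A(S^1)$ be the Kontsevich integral of the
$0$-framed unknot. By definition, $\cZ_L$ is obtained from $Z_L$ by connected sum
with one copy of $\nu$ on each component. The wheels formula \cite{BLT} states
that
\[
\nu=\chi\Big(\exp\sum_{k\ge1}b_{2k}\,\omega_{2k}\Big),
\qquad
\sum_{k\ge1}b_{2k}y^{2k}=\frac12\log\frac{\sinh(y/2)}{y/2}.
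\]
Here $\omega_{2k}$ is a $2k$-gon with a leg at each corner, so it has degree $2k$.
The exponential is taken for disjoint union, and $\chi$ averages over the orders
in which the legs can be placed on the strand. We have
$|b_{2k}|=\zeta(2k)/(2k(2\pi)^{2k})\le(2\pi)^{-2k}$, so
$\exp\sum|b_{2k}|\le2$. Consequently:
\begin{equation}\label{eq.nu}
\text{$\nu$ has an expression of total mass $\le2$ in which every diagram
satisfies $\legs=\deg$.}
\end{equation}

\subsection{Braids}

By Alexander's theorem, $L$ is the closure of a braid $\beta$ on some number $m$
of strands. A Markov stabilization changes the blackboard framing of a chosen
component by $\pm1$, so we may assume that $L$ has the blackboard framing.
Represent $\beta$ by smooth paths $z_1,\dots,z_m\colon[0,1]\to\BC$ with
$z_i(s)\ne z_j(s)$ for $i\neq j$. The holonomy of the Knizhnik--Zamolodchikov
connection along $\beta$ is
\begin{equation}\label{eq.holonomy}
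H_\beta=\sum_{a\ge0}\ \int_{0<s_1<\dots<s_a<1}
\kappa(s_a)\cdots\kappa(s_1)\,ds_1\cdots ds_a,
\qquad
\kappa=\frac1{2\pi\sqrt{-1}}\sum_{i<j}\frac{z_i'-z_j'}{z_i-z_j}\,\Omega_{ij},
\end{equation}
where $\Omega_{ij}\in\A(\uparrow_m)$ is a chord between strands $i$ and $j$.

Let $\Delta^{(m)}\colon\A(\uparrow_1)\to\A(\uparrow_m)$ sum over all ways of
lifting the legs to $m$ parallel strands, and let $\cl_\beta$ close up the
strands according to the permutation of $\beta$. The formula of Le and Murakami
\cite[Thm.~11]{LM} is
\begin{equation}\label{eq.closure}
Z_L=\cl_\beta\big(H_\beta\cdot\Delta^{(m)}(\nu)\big).
\end{equation}
They write it with the holonomy regularized at a limiting base point. Changing
the base point conjugates the holonomy, taken together with its permutation. This
does not affect the closure, because $\Delta^{(m)}(\nu)$ is central in
$\A(\uparrow_m)$ \cite[Sec.~3.2]{BLT} and invariant under permutations of the
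strands.

\subsection{Proof of Theorem \ref{thm.key}}

Let $A$ be the maximum over $[0,1]$ of the mass of $\kappa(s)$. The simplex in
\eqref{eq.holonomy} has volume $1/a!$. Hence $\Grad_aH_\beta$ is a combination of
diagrams with $2a$ legs, of mass at most $A^a/a!$.

Suppose that $L$ has $\ell$ components. The remaining factors are
$\Delta^{(m)}(\nu)$ and, in the case of $\cZ_L$, a further $\ell$ copies of
$\nu$. By \eqref{eq.nu}, their joint contribution in degree $w$ consists of
diagrams with $w$ legs. Its mass is $1$ for $w=0$ and at most $2^{\ell+1}m^w$
otherwise, hence at most $B^w$ with $B=2^{\ell+1}m$.

Put $C=\max(A,B)$. By \eqref{eq.closure}, both norms in the theorem are at most
\[
\sum_{a+w=d}\frac{A^a}{a!}\,B^w\,t^{2a+w}
\le(Ct)^d\sum_{a=0}^d\frac{t^a}{a!}\le e^t(Ct)^d. \tag*{$\Box$}
\]

\section{The LMO invariant is Gevrey}\label{sec.lmo}

\subsection{The LMO invariant}

We use the original definition \cite[Secs.~2--4]{LMO}; see also
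\cite[Sec.~3]{Le}. The \emph{comb} with $r\ge2$ leaves is the planar tree formed
by a path from the first leaf to the last, with the other $r-2$ leaves attached
in order along one side. For an ordered set $S=\{s_0<\dots<s_{r-1}\}$ put
\[
T_S=\sum_{\tau\in\mathfrak S_{r-2}}
\frac{(-1)^{\des\tau}}{(r-1)\binom{r-2}{\des\tau}}\
\mathrm{Comb}(s_0,s_{\tau(1)},\dots,s_{\tau(r-2)},s_{r-1}),
\]
where $\des\tau$ is the number of descents of $\tau$. All that matters to us
about the coefficients is that their absolute values are at most $1$.

Let $n\ge1$ and let $D$ be a diagram on $\ell$ circles. Number the legs around
each circle and erase the circles. Sum over all ways of partitioning the legs of
each circle into $n$ unordered blocks of size at least $2$, and glue $T_S$ to
each block $S$. Finally, replace every loop without vertices by the factor $-2n$.
The result is $\iota_n(D)$, and it defines a linear map to $\A(\emptyset)$ modulo
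degrees greater than $n$. If $D$ has degree $d$ and $p$ legs, then $D$ has $2d-p$
trivalent vertices and the combs have $p-2n\ell$. Thus $\iota_n$ lowers degree by
$n\ell$.

Present $M$ by surgery on a nonempty framed link $L$ whose linking matrix has
$\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Let $U_\pm$ be the
unknot with framing $\pm1$. Then $\Grad_0Z_M=1$ and, for $n\ge1$,
\begin{equation}\label{eq.lmo}
\Grad_nZ_M=\Grad_n\frac{\iota_n(\cZ_L)}
{\iota_n(\cZ_{U_+})^{\sigma_+}\,\iota_n(\cZ_{U_-})^{\sigma_-}}.
\end{equation}
The denominator depends on $n$ only through a sign. More precisely, by
\cite[Lem.~1.1 and Prop.~1.3]{BGRT} there are $c_\pm\in\A(\emptyset)$, with
constant term $1$ and independent of $n$, such that
\begin{equation}\label{eq.cpm}
\iota_n(\cZ_{U_\pm})=(\mp1)^nc_\pm\qquad\text{in degrees}\le n.
\end{equation}
For rational homology spheres, the \AA rhus normalization divides
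\eqref{eq.lmo} by $|H_1(M;\BZ)|^n$ \cite[Thm.~1]{BGRT}. This has no bearing on
the Gevrey property.

\subsection{The norm of $\iota_n$}

\begin{lemma}\label{lem.iota}
If $D$ is a diagram on $\ell$ circles with $p$ legs, then
\[
|\iota_n(D)|\le\frac{(2p+4n)^p}{n!^{\,\ell}}.
\]
\end{lemma}

\begin{proof}
Expand $\iota_n(D)$ as a sum over choices of blocks and of a comb on each block.
A term with $\lambda$ vertex-free loops has mass at most $(2n)^\lambda$. Order
the $n$ combs on each circle, which can be done in $n!^{\,\ell}$ ways. A term
with such an ordering is determined by two pieces of data:
\begin{itemize}
\item the list of the sizes of its combs, which is a composition of $p$ and
specifies a forest with $p$ numbered leaves;
\item a bijection from these leaves to the legs of $D$.
\end{itemize}
There are at most $2^p$ compositions. It therefore suffices to show that, for a
fixed forest, the sum of $(2n)^\lambda$ over all bijections is at most
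$(p+2n)^p$.

Glue the leaves one at a time. At each step there are at most $p$ legs to choose
from. A vertex-free loop is created only if the current leaf is an end of an arc
without trivalent vertices and is glued to the other end of that arc. So at most
one choice creates a loop, and it creates only one. Each of the $p$ steps thus
has total weight at most $p+2n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lmo}}

Let $L$ be any framed link with $\ell\ge1$ components, and let $0\le k\le n$ with
$n\ge1$. The degree $k$ part of $\iota_n(\cZ_L)$ comes from diagrams of degree
$n\ell+k$, which have $p\le2n(\ell+1)$ legs. For these, $2p+4n\le t$ with
$t=4(\ell+2)n$. Lemma \ref{lem.iota}, Theorem \ref{thm.key} and
\eqref{eq.stirling} give
\begin{equation}\label{eq.main}
|\Grad_k\iota_n(\cZ_L)|
\le\frac{\|\Grad_{n\ell+k}\cZ_L\|_t}{n!^{\,\ell}}
\le\frac{e^t\,(Ct)^{n\ell+k}}{(n/e)^{n\ell}}
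\le C_1^n\,n^k,
\end{equation}
where $C_1=e^{5\ell+8}\big(4(\ell+2)C\big)^{\ell+1}$ depends only on $L$.

It remains to divide by the normalization. Apply \eqref{eq.main} to $U_\pm$ with
$k=n$. By \eqref{eq.cpm}, the Gromov norms of $c_\pm$ are Gevrey. Among elements
of $\A(\emptyset)$ with constant term $1$, this property is preserved by products
and inverses. Indeed, the norm is submultiplicative,
$k_1^{k_1}\cdots k_j^{k_j}\le n^n$ whenever $k_1+\dots+k_j=n$, and the degree $n$
part of a product or an inverse is a sum of at most $2^n$ products of homogeneous
parts. Hence $u=c_+^{-\sigma_+}c_-^{-\sigma_-}$ satisfies
$|\Grad_ju|\le C_2^{\,j}j^j$ for some $C_2\ge1$ and all $j\ge0$, with $0^0=1$.
Now \eqref{eq.lmo}, \eqref{eq.cpm} and \eqref{eq.main} yield
\[
|\Grad_nZ_M|\le\sum_{k=0}^n|\Grad_k\iota_n(\cZ_L)|\,|\Grad_{n-k}u|
\le(n+1)(C_1C_2)^n\,n^n .
\]
So $|Z_M|$ is Gevrey.

In each degree, $|\cdot|$ is the quotient of the $\ell^1$ norm on a
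finite-dimensional space, so it vanishes only at $0$. This gives the last
assertion of the theorem. \qed

\subsection{Proof of Corollary \ref{cor.ohtsuki}}

Choose an orthonormal basis of $\fg$, and let $f$ bound the absolute values of
the structure constants. The weight of a graph of degree $n$ is a sum, over the
labelings of its $3n$ edges by basis vectors, of products of $2n$ structure
constants. The coefficient of $x^{-n}$ in $F_{\fg,M}$ is therefore at most
$(\dim\fg)^{3n}f^{2n}\,|\Grad_nZ_M|$ in absolute value. \qed

\section{The Kashaev series is Gevrey}\label{sec.kashaev}

\subsection{The $\fsl$ weight system}

Give $\fsl$ the trace form of its defining representation. Its weight system
sends a diagram $D$ on one circle to a central element of $U(\fsl)$ of filtration
degree at most $\legs(D)$ \cite{BN}. This element acts on the $N$-dimensional
irreducible module $V_N$ by a scalar $W_N(D)$. Applying it to a highest weight
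vector shows that $W_N(D)$ is a polynomial in $N$ of degree at most $\legs(D)$.

\begin{lemma}\label{lem.sl2}
If $D$ has degree $d$ and $N$ is a positive integer, then
$|W_N(D)|\le54^d\,N^{\legs(D)}$.
\end{lemma}

\begin{proof}
The Pauli matrices divided by $\sqrt2$ form an orthonormal basis of $\fsl$, with
structure constants of absolute value at most $\sqrt2$. For an $SU(2)$-invariant
inner product on $V_N$, they act by Hermitian operators of norm
$(N-1)/\sqrt2\le N$. The graph $D$ has at most $3d$ edges and at most $2d$
trivalent vertices. So $W_N(D)\,\mathrm{Id}$ is a sum of at most $3^{3d}$
operators, each of norm at most $2^dN^{\legs(D)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.kashaev}}

Put $h=1/x$ and $P_d(N)=W_N(\Grad_dZ_K)$, a polynomial of degree at most $2d$.
The Kontsevich integral recovers the colored Jones polynomial
(\cite[Thm.~10]{LM}, \cite[Thm.~XX.8.3]{Ka}): for every integer $N\ge1$,
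\[
\sum_{d\ge0}P_d(N)\,h^d=\frac{\sinh(Nh/2)}{N\sinh(h/2)}\,J_{K,N}(e^h).
\]
Substitute \eqref{eq.habiro} on the right. At $q=e^h$, the $k$-th product in
\eqref{eq.habiro} lies in $h^{2k}\BQ[N][[h]]$. Thus the coefficient of each power
of $h$ is a polynomial in $N$ on both sides, and we may set $N=0$. Since
$2-q^j-q^{-j}=(1-q^j)(1-q^{-j})$, this turns \eqref{eq.habiro} into
\eqref{eq.kashaev}, and we get
\begin{equation}\label{eq.zero}
F_K(x)=\frac{\sinh(h/2)}{h/2}\sum_{d\ge0}P_d(0)\,h^d .
\end{equation}

By Lemma \ref{lem.sl2} and Theorem \ref{thm.key} with $t=N$, we have
$|P_d(N)|\le e^N(54\,CN)^d$ for all integers $N\ge1$. The $(2d+1)$-st finite
difference of $P_d$ vanishes, so
\[
|P_d(0)|=\Big|\sum_{N=1}^{2d+1}(-1)^{N-1}\binom{2d+1}{N}P_d(N)\Big|
\le(2e)^{2d+1}\big(54\,C\,(2d+1)\big)^d .
\]
By \eqref{eq.stirling}, the sum in \eqref{eq.zero} is Gevrey. The factor in front
of it is a convergent series, so $F_K(x)$ is Gevrey as well. \qed

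\end{document}
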